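# Non-persistence of compact breathers in a perturbed signum-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial sector of the first BPS submodel of the Skyrme model reduces to the signum-Gordon model perturbed by a quadratic term. Its small compact oscillons show no radiation in simulations, and it has been unclear whether they are exact breathers. We study this question for solutions with the reflection symmetries and sign pattern of the signum-Gordon breather. For every small period $T$ we construct a compact periodic field that solves the field equation up to a point source of strength at most $e^{-c/T^2}$. We then prove that exact breathers of this type can exist only for a discrete set of small periods.

## I. Introduction

The Skyrme model describes baryons as topological solitons of a pion field. Its time-dependent solutions are hard to obtain, which makes simpler sectors of the theory valuable. One of them is the first BPS submodel [1]. When the angular part of the field is frozen into a rational map, this submodel reduces to a (1+1) dimensional scalar theory whose potential near the vacuum is $|\eta|-\frac12\eta^2$ [2, 3].

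Without the quadratic term this is the signum-Gordon model. It has an exact compact breather of every period [4], as well as swaying breathers [5]. Both kinds were recently rederived by Fourier methods [6].

The quadratic term was treated perturbatively in [7], and in [2] it was expected to turn breathers into long-lived oscillons. The work closest to ours is that of Klimas, Streibel, Wereszczynski and Zakrzewski [3]. They built a first-order approximation valid for about half a period, and found numerically that small oscillons emit no detectable radiation. They left open whether these are true breathers. For smooth potentials such questions have been studied in depth [8–10]. Those results rely on linearization at the vacuum, which is not available here.

In this paper we replace the approximation of [3] by one that is periodic for all times and has an exponentially small defect. We then prove that the defect cannot be removed, except possibly at isolated periods.

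Several of our ideas come from other problems. Moving walls are commonly described by maps of light rays [11]. Our ray map obeys a nonlocal version of the central difference scheme studied by Ushiki [12]. The exponential estimate uses Neishtadt's iteration on shrinking domains [13]. The passage to a complex singularity follows the strategy of [8, 10], and positivity has been used to prove divergence for area-preserving maps [14].

Sec. II states the results and derives an equation for the border of a breather. Sec. III constructs the approximate solutions. Sec. IV continues exact borders to complex time, and Sec. V uses this to rule out a family of breathers. Sec. VI treats the half-line, and Sec. VII contains our conclusions.

## II. The modified signum-Gordon model

### A. The model and its breathers

The field equation is
$$\partial_t^2\eta-\partial_x^2\eta+\operatorname{sgn}\eta-\eta=0,\qquad \operatorname{sgn}0=0. \tag{2.1}$$
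We write $T=2\tau=4a$ and $\sigma(t)=\operatorname{sgn}\cos(\pi t/\tau)$. A *simple breather* of period $T$ is a $C^1$ weak solution with the following properties.

1. It is even in $x$ and odd under reflection in the lines $t=\pm a$. Hence it is $T$-periodic.
2. We have $\operatorname{sgn}\eta=\sigma(t)$ for $|x|<R(t)$ and $\eta=0$ for $|x|\ge R(t)$. The border $R>0$ has Lipschitz constant less than one.
3. We have $R(\pm a)<T$.

Reflection in $x$ and odd reflection in time are the symmetries of the initial data used in [3]. Property 3 excludes rows of several breathers. The signum-Gordon breather has all three properties, with $R\equiv\tau$. For $|t|\le a$ it is
$$\eta^0(t,x)=\int_0^{\tau-|x|}\min(y,\;a-|t|,\;\tau-y)\,dy,\qquad |x|\le\tau. \tag{2.2}$$

There are constants $T_0,c>0$ for which the following two statements hold.

**Theorem 1.** *The set of periods $T\in(0,T_0)$ for which (2.1) has a simple breather has no accumulation point in $(0,T_0)$.*

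**Theorem 2.** *For every $T\in(0,T_0)$ there is a continuous field, $C^1$ for $x\ne0$, which has properties 1–3 and satisfies*
$$\partial_t^2\eta-\partial_x^2\eta+\operatorname{sgn}\eta-\eta=j(t)\delta(x),\qquad |j|\le e^{-c/T^2}.$$
*Its border on $[-a,a]$ and its energy at $t=-a$ are*
$$R=\tau+\frac\tau4(t^2-a^2)\big(1+O(\tau^2)\big),\qquad E=\frac{T^3}{24}\Big(1-\frac{9T^2}{160}+O(T^4)\Big). \tag{2.3}$$

Throughout, $\tau$ is small. The letters $c,C$ denote positive constants independent of $\tau$, and $\asymp$ means equality up to such constants.

### B. The equation for the border

We first show that a simple breather has $R(\pm a)=\tau$. We have
$$(\partial_t\mp\partial_x)(\eta_t\pm\eta_x)=\eta-\operatorname{sgn}\eta,$$
and a light ray crosses the support in a time $O(\tau)$. Hence $|\nabla\eta|\le C\tau$.

The ray $t+x=p$ enters and leaves the support at times $t_1(p)$ and $t_2(p)$, with $t_i'\ge\frac12$. Along it $\int_{t_1}^{t_2}\sigma\,dt=\int\eta\,dt$. Differentiation in $p$ gives
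$$\sigma(t_2)t_2'-\sigma(t_1)t_1'=O(\tau^2).$$
Thus $\sigma(t_1)=\sigma(t_2)$ almost everywhere. When $t_1=\pm a$, the difference $t_2-t_1$ is therefore a multiple of $T$, and it equals $2R(\pm a)$. Property 3 now gives $R(\pm a)=\tau$.

Let $R=\tau+\rho$ be any border that is even about $\pm a$ and has $\rho(\pm a)=0$. Define periodic functions $A,B$ by
$$A(t-\rho(t))=B(t+\rho(t))=2\rho(t).$$
The maps $h_+=\mathrm{id}+A$ and $h_-=\mathrm{id}-B$ are increasing and mutually inverse. They describe the reflection of light rays at the border. It follows that $A$ and $B$ have the same sign at each point. Also $A(\pm a)=B(\pm a)=0$ and $B(t)=A(2a-t)$.

For nonzero $k\in(\pi/\tau)\mathbb Z$ put
$$\hat u(k)=\int_0^Te^{ikt}u\,dt,\qquad \kappa=k\sqrt{1+k^{-2}},\qquad \gamma=\kappa-k.$$
Testing (2.1) against $e^{ikt}\cos\kappa x$ shows that a simple breather satisfies
$$\int_0^T\sigma e^{ikt}\sin(\kappa R)\,dt=0. \tag{2.4}$$
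This is the counterpart of the compactness condition of [6].

Let $\mathcal I u$ be the periodic primitive, with zero mean, of $u$ minus its mean $\bar u$. Its symbol is $X=i/k$, and its norm on bounded functions is at most $a$. In terms of $X$,
$$i\gamma=\mathcal D(X):=\frac{1-\sqrt{1-X^2}}{X},\qquad \frac1{i\kappa}=-\frac{X}{\sqrt{1-X^2}}.$$
The Taylor coefficients of $\mathcal D$ are nonnegative and sum to one. Define $\phi_j=e^{\tau\mathcal D}\mathcal D^{j-1}/j!-\delta_{j1}$ and
$$F=2\sinh\big(\tau\mathcal D(\mathcal I)\big)\,\mathcal I(1-\mathcal I^2)^{-1/2}\sigma,$$
$$\mathcal E(A,B)=-2\sum_{j\ge1}\Big[\phi_j(\mathcal I)\big(\sigma (B/2)^j\big)+\phi_j(-\mathcal I)\big(\sigma (A/2)^j\big)\Big].$$
Both functions are continuous and odd about $\pm a$, so they vanish there.

The substitution $p=t+\rho$ and one integration by parts give
$$\int_0^T\sigma e^{ikt+i\kappa\rho}dt=\int_0^T\sigma e^{ikp}\Big[1+\frac\kappa\gamma\big(e^{i\gamma B/2}-1\big)\Big]dp .$$
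The same formula holds with $(\rho,B)$ replaced by $(-\rho,-A)$. Expanding the exponentials and using $e^{ik\tau}=e^{-ik\tau}$, we obtain
$$\int_0^T\sigma e^{ikt}\sin(\kappa R)\,dt=\frac\kappa4e^{ik\tau}\hat{\mathcal N}(k),\qquad \mathcal N=\sigma(A+B)-2F-\mathcal E. \tag{2.5}$$
The function $\mathcal N$ is odd about $a$, so it has zero mean. Hence every simple breather satisfies, on $[-a,a]$,
$$A+B=2F+\mathcal E(A,B),\qquad B(t)=A(t-B(t)). \tag{2.6}$$

An orbit of $h_+$ thus obeys $t_{n+1}-t_{n-1}=2F(t_n)+\mathcal E(t_n)$. This is a central difference scheme for the flow of $F$, and a breather requires a saddle connection between $a$ and $-a$.

### C. Complex time

The system (2.6) makes sense for complex $\tau$, with periodic functions defined on the line $\mathbb R\tau$. From now on $A,B,F,\mathcal E$ denote continuations from the segment $(-a,a)$. On the other half-period, the values entering $\mathcal E$ are fixed by $B(t)=A(2a-t)$. The system is invariant under
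$$(\tau,A,B)\mapsto(-\tau,-B,-A). \tag{2.7}$$

Let $I_0$ be the modified Bessel function, and put
$$f=I_0-1,\qquad \ell(t)=\min(1,|t|+|\tau|),\qquad \omega(t)=I_0(|t|),\qquad \Lambda=|\tau|\ell\omega .$$
Note that $e^{|t|}\le C\omega^2$. Taylor's formula gives
$$\mathcal I^nu=\int_0^t\frac{(t-t')^{n-1}}{(n-1)!}u(t')\,dt'-\bar u\frac{t^n}{n!}+\sum_{i<n}(\mathcal I^{n-i}u)(0)\frac{t^i}{i!}.$$
Let $\phi$ be a power series with $\phi(0)=0$ and coefficients bounded by one. Summation gives
$$\phi(\mathcal I)u=\int_0^tQ(t-t')u(t')\,dt'+P(t), \tag{2.8}$$
where $Q$ and $P$ are entire and
$$|Q|,|Q'|\le e^{|t|},\qquad |P|/\ell+|P'|\le Ce^{|t|}\sup_{\rm period}|u|.$$

We have $F=2\tau[(1-\mathcal I^2)^{-1/2}-1]\sigma$ plus an even series in $\mathcal I$, with coefficients $O(\tau^3)$, applied to $\sigma$. Taylor's formula and $F(a)=0$ therefore give
$$F=2\tau\big(f(t)-f(a)\big)+O(|\tau|^3\ell^2e^{|t|}). \tag{2.9}$$
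By Cauchy's estimate, $|F^{(i)}|\le C\Lambda\ell^{1-i}$ for $i\le2$ wherever $\Lambda\le1$. For $|t|\le C|\tau|$ we have $F=\frac\tau2(t^2-a^2)(1+O(\tau^2))$.

Let $\Lambda_0$ be a small constant. We call a simply connected domain containing $[-a,a]$ *admissible* if $\Lambda\le\Lambda_0$ on it, and if each point $t$ is reached from $0$ by a path in it on which
$$\ell(t')\le C\ell(t),\qquad \int e^{|t-t'|}\omega(t')^2|dt'|\le C\ell(t)\omega(t)^2 .$$
Discs of radius $C|\tau|$ are examples.

On an admissible domain put $\|A\|=\sup|A|/(\Lambda\ell)$. The coefficients of $\phi_1$ are $O(\tau)$, and those of $\phi_j$ are $O(1/j!)$. If $\|A\|$ and $\|B\|$ are bounded, then $|\tau A|+|A|^2\le C\Lambda^2$, and likewise for $B$. So (2.8) yields
$$|\mathcal E|\le C\Lambda^2\ell,\qquad|\mathcal E'|\le C\Lambda^2,\qquad \|\delta\mathcal E\|\le C\sup\Lambda\;\big(\|\delta A\|+\|\delta B\|\big), \tag{2.10}$$
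where $\delta$ denotes the difference between two pairs. Moreover, $\mathcal E$ commutes with restriction to a smaller admissible domain.

## III. Approximate oscillon solutions

### A. The construction

Let $\tau>0$, and let $|\cdot|_r$ be the supremum on the disc $|t|<r\tau$, with $1\le r\le2$. Consider real analytic $\rho$ with $\rho(\pm a)=0$, $|\rho|_r\le C\tau^3$ and $|\rho'|_r\le C\tau^2$. For large $M$, the relations
$$A=2\rho(t+A/2),\qquad B=2\rho(t-B/2)$$
define $A$ and $B$ on the disc with index $r-M\tau^2$.

Set $\mathcal M\rho=\rho-\frac14(A+B-2F-\mathcal E)$. This function is again real and vanishes at $\pm a$. The arguments of $\rho$ are shifted by $O(\tau^3)$, so Cauchy's estimate and (2.10) give
$$|\mathcal M\rho-\mathcal M\tilde\rho|_{r-M\tau^2}\le(C/M+C\tau^2)\,|\rho-\tilde\rho|_r\le\tfrac12|\rho-\tilde\rho|_r .$$

We start from $\rho_0=F/2$ and iterate, lowering $r$ by $2M\tau^2$ at each step. Then $|\rho_{n+1}-\rho_n|\le C2^{-n}\tau^5$. The second half of each loss of radius gives $|\rho'_{n+1}-\rho'_n|\le C2^{-n}\tau^2/M$, so the bounds assumed on $\rho$ persist.

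After about $1/(2M\tau^2)$ steps we have a border with $|\mathcal N|\le e^{-c/\tau^2}$. It has the form (2.3), because $\rho-F/2$ is $O(\tau^5)$ and vanishes at $\pm a$. In particular $R\le\tau$.

For $x\le0$ we treat $x$ as the evolution variable and solve the linear problem
$$\eta_{xx}-\eta_{tt}+\eta=\sigma\,\mathbb 1_{\{x>-R(t)\}},\qquad \eta=0\ \text{ for }x\le-\tau .$$
The solution is $C^1$, odd about $t=\pm a$, and of size $O(\tau^2)$. It vanishes for $x\le-R(t)$ because the border is timelike.

It remains to check its sign. On the strip $|t|<a$ with Dirichlet conditions, the retarded Green function of $\partial_x^2-\partial_t^2$ is given by the method of images. For $0<x-x'<\tau$ it takes only the values $\frac12$ and $0$, and it equals $\frac12$ near the tip of the cone. Inside the border it acts on $1-\eta>0$. Hence $\eta>0$ there, and (2.1) holds for $x<0$.

Finally, $\hat\eta_x(k,0)$ equals the left side of (2.5) divided by $\kappa$. So $\eta_x(t,0)=\frac14\mathcal N(t-\tau)$, and the even extension in $x$ has the source $j=\frac12\mathcal N(t-\tau)$.

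### B. The period

At $t=-a$ we have $\eta=\eta_x=0$. Put $d=\tau-|x|$. The ray arriving at $(-a,x)$ from the nearer border has spent the time
$$d-\tfrac\tau4d(\tau-d)+O(\tau^5)$$
inside the support. Along it $\eta<0$ and $\eta=\eta^0+O(\tau^4)$, and (2.2) gives $\int|\eta^0|\,dt=d^3/12$. Therefore
$$\eta_t(-a,x)=d-\frac\tau4d(\tau-d)-\frac{d^3}{12}+O(\tau^5).$$
Integrating $\frac12\eta_t^2$ gives the energy in (2.3). This proves Theorem 2.

For the energy $E=l^3/24$ used in [3], the period is $T=l\,(1+\frac3{160}l^2+O(l^4))$. At $l=1$ the first two terms give $1.019$. For comparison, the twelfth change of sign reported in [3], at $t=6.1159$, corresponds to $1.019$, and the Fourier estimate given there is $1.0224$.

## IV. Exact borders in the complex plane

Fix a large constant $K$ and let $U=\{|t|<K|\tau|\}$. A *small solution* is a holomorphic pair on $U$ with
$$\sup|A-F|<|\tau|^4,\qquad \sup|B-F|<|\tau|^4,$$
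which satisfies the first equation in (2.6) on $U$ and the second near $0$.

Suppose a solution is $O(\tau^3)$ on $|t|<2K|\tau|$. Then $A-B=A'B+O(\tau^7)$ by Cauchy's estimate. Together with (2.10), this gives on $\bar U$
$$A,B=F+O(\tau^5),\qquad A-B=FF'+O(\tau^7). \tag{4.1}$$

### A. The time coordinate of the flow

We use the representation
$$f(t)=\frac2\pi\int_0^1\frac{\cosh\xi t-1}{\sqrt{1-\xi^2}}\,d\xi .$$
It shows that $f>0$ on the positive real axis and $f<0$ on the positive imaginary axis. It also shows that $\operatorname{Im}f>0$ for $\operatorname{Re}t>0$, $0<\operatorname{Im}t\le\pi$. Thus the only zero of $f$ in the strip $|\operatorname{Im}t|\le\pi$ is the double zero at the origin. Since $f$ is even,
$$s(t)=\int_t^{+\infty}\frac{dt'}{f(t')}$$
is meromorphic in this strip. We have $s\sim4/t$ at the origin, and $sf\to1$ as $\operatorname{Re}t\to+\infty$.

We claim that, for some $S_0$ and $0<\delta_0<\pi/6$, the inverse $t(s)$ is holomorphic on
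$$\{|s|>S_0\}\cup\{|\arg s|<\pi/2+\delta_0\}. \tag{4.2}$$
On the upper half-strip $\operatorname{Im}s'>0$, so $s$ is injective there. On its top edge, $\cos\pi\xi$ changes sign only at $\xi=\frac12$, and hence
$$\operatorname{Re}f(x+i\pi)\le J_0(\pi)\cosh(x/2)-1<0 .$$
Also $\arg f\to\pi$ at infinity along this edge. So the edge is mapped into a sector $-\pi\le\arg s\le-\pi/2-\delta_1$ with $\delta_1>0$.

The imaginary edge is mapped into a line $\operatorname{Re}s=c_0<0$, and the real edge onto the positive axis. The image therefore contains the region $\{-\pi/2-\delta_1<\arg s<0,\ \operatorname{Re}s>c_0\}$. Reflection in the real axis and local inversion at $s=\infty$ prove the claim.

### B. Two families of domains

We continue solutions along increasing families of domains $\Omega_\nu$ of two types.

**Corner domains.** Let $\tau>0$ and $\zeta=(t-a)/(t+a)$. Put
$$W=W'=\{t:|\zeta|<e^{|\arg\zeta|-b}\},\qquad H=\tau^3|\zeta|,\qquad\Omega_\nu=\{t\in W:H<\nu\}.$$
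We choose $b>0$ so small that $W$ contains $\{\operatorname{Re}t\ge0,\ |t|\le2K\tau\}$.

On these domains we replace $\mathcal E$ by $\mathcal E_a+P$. Here $\mathcal E_a$ is defined like $\mathcal E$, but with $\int_a^t$ in place of $\mathcal I$. The function $P$ is a fixed entire function with $P(a)=0$ and $|P'|\le C\tau^4$ on $W$. The bounds (2.10) still hold, using paths from $a$ that are radial in $\zeta$.

**Sector domains.** Take a direction $s_0$ at an angle at most $\pi/2$ from $\tau$. Let $\Sigma$ be the sector spanned by $s_0$ and $\tau$, widened by $\delta_0/2$ on each side. Let $v(s)$ be the projection of $s$ on the bisector of $\Sigma$, so that $|s|/2\le v\le|s|$. Put
$$W=t\big(\{s\in\Sigma:\ v_1<v<16/(K|\tau|)\}\big),\qquad W'=W\cap\{|t|>K|\tau|/2\},$$
$$H=\frac{|\tau|}{v(1+v)},\qquad\Omega_\nu=U\cup\{t\in W:H<\nu\}.$$
In general we take $v_1=2S_0$. For $s_0=1$, (4.2) allows us to take $v_1=C_1|\tau|$ instead. On $W$ we have
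$$\Lambda\asymp|\tau/s|,\qquad F=2\tau f\,\big(1+O(K^{-2})+O(\tau)\big).$$
Thus $\Lambda\le\Lambda_0$ if $C_1$ is large.

Sector domains are star-shaped in the coordinate $1/s$, and they are admissible. Indeed, take the path $t'=t(\lambda s)$ with $\lambda\ge1$. While $|\lambda s|\le1$, the relation $sf\to1$ gives
$$e^{|t-t'|}\le C\lambda^{3/2},\qquad \omega(t')\le C\omega(t)/\lambda,\qquad |dt'|\le C\,d\lambda/\lambda.$$
The rest of the path has length at most $C\ell(t)$.

For both types we have on $W$
$$|F|\asymp H,\qquad|\mathcal E|\le C\Lambda|F|. \tag{4.3}$$
Moreover, there is $\theta_0>0$ with the following property. If $t\in W'$, $|\theta|\le\theta_0$ and $0<\lambda\le1$, then
$$t'=t-\lambda(1+\theta)F(t)\in W,\qquad H(t')\le\big(1-c\lambda\Lambda(t)\big)H(t). \tag{4.4}$$
For a corner domain, this step changes $\log\zeta$ by $-\frac12\lambda\tau^2(1+\theta+O(\tau^2))$, which decreases both $|\zeta|$ and $\log|\zeta|-|\arg\zeta|$. For a sector domain, it changes $s$ by $2\lambda\tau(1+\theta+O(K^{-2})+O(\Lambda))$, which points strictly into $\Sigma$.

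We fix the constants in the order $\theta_0$, $K$, $b$, the constant $\varepsilon$ below, $\Lambda_0$, $C_1$, and finally the bound $\tau_0$ on $|\tau|$.

### C. Continuation along light rays

Put $w=\frac12(A-B-FF')$. The first equation in (2.6) gives
$$A=F+\tfrac12FF'+\tfrac12\mathcal E+w,\qquad B=F-\tfrac12FF'+\tfrac12\mathcal E-w. \tag{4.5}$$

**Lemma 3.** *Let $\varepsilon$ be small. Suppose a holomorphic solution of (2.6) on some $\Omega_\nu$, $\nu>0$, satisfies*
$$\|A\|,\|B\|\le C_0:=2\|F\|+1,\qquad |Fw|\le\varepsilon H^2\ \text{ on }W\cap\Omega_\nu .$$
*Then it extends to $\Omega_\infty$ with the same bounds.*

*Proof.* By (4.3) and (4.5), $A,B=F(1+O(\varepsilon+\Lambda))$ on $W\cap\Omega_\nu$. Let $\nu'=\nu(1+c|\tau|^2)$ with $c$ small. Since $\Lambda\ge|\tau|^2$, (4.4) shows that for $t\in W'$ with $0<H(t)<\nu'$ the disc
$$\Delta_t=\{t-(1+\theta)F(t):|\theta|\le\theta_0\}$$
lies in $W\cap\Omega_\nu$.

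By Rouché's theorem, the equation $q+A(q)=t$ has exactly one root $q(t)\in\Delta_t$. For $t\in\Omega_\nu$ this root is $t-B(t)$, by the second equation in (2.6) and the identity theorem. So $B=t-q(t)$ continues $B$ to $\Omega_{\nu'}$, with $|B|\le2|F|$ at the new points.

By (2.10), the map $A\mapsto2F-B+\mathcal E(A,B)$ is a contraction of the ball $\|A\|\le3C_0$ on $\Omega_{\nu'}$. Its fixed point continues $A$, by uniqueness on $\Omega_\nu$.

We now recover the bound on $w$ at a new point $t$. By (4.4), the segment from $q$ to $t$ lies in $\Omega_{\nu'}$. Below, $F$, $F'$ and $\mathcal E$ without an argument are evaluated at $q$. We have $t-q=A(q)=F+w(q)+O(\Lambda|F|)$, so
$$F(t)=F+FF'+F'w(q)+O(\Lambda^2|F|),$$
$$(FF')(t)=FF'+O(\Lambda^2|F|),\qquad\mathcal E(t)=\mathcal E+O(\Lambda^2|F|).$$
Inserting these expansions and (4.5) into $B(t)=A(q)$ gives
$$w(t)=-(1-F')\,w(q)+O(\Lambda^2|F|).$$
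Since $F(t)=F\,(1+F'+O(\varepsilon\Lambda+\Lambda^2))$, the terms linear in $F'$ cancel in the product $Fw$. With (4.4) we obtain
$$|Fw|(t)\le\varepsilon H(t)^2\Big[(1+C\varepsilon\Lambda+C\Lambda^2)(1-c\Lambda)+C\Lambda^2/\varepsilon\Big].$$
The bracket is at most one if $\varepsilon$ is small and $\Lambda_0\ll\varepsilon$. Then (4.5) restores $\|A\|\le C_0$. Finitely many such steps exhaust $W$. ∎

**Proposition 4.** *There are $r_0,r_1>0$ such that every small solution extends to*
$$\{|t|<r_0\}\cup\{\operatorname{Re}t>0,\ |\operatorname{Im}t|<r_1,\ |\tau|\omega(t)<r_1\},$$
*with $|A|,|B|\le C\Lambda\ell$. In particular it satisfies (4.1).*

*Proof.* Use sector domains, starting from $\Omega_\nu=U$. On $W\cap U$ we have $|w|\le C|\tau|^4$ and $H\asymp|\tau|^3$, so Lemma 3 applies. By the symmetry (2.7), every direction $s_0$ is allowed. The continuations agree on overlaps, because all the domains are star-shaped in $1/s$. The sectors with $v_1=2S_0$ cover a fixed disc, and the sector with $s_0=1$ covers the rest. ∎

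### D. Real breathers

**Proposition 5.** *The pair $(A,B)$ of a simple breather of small period extends to a small solution.*

*Proof.* On $[-a,a]$ we have $|A|,|B|\le\tau$, and so $|\mathcal E|\le C\tau^2\sup(|A|+|B|)$. Since $A$ and $B$ have the same sign, (2.6) gives $|A|,|B|\le C\tau^3$. Hence $|\mathcal E'|\le C\tau^4$. As $\mathcal E(\pm a)=0$, it follows that $A,B<0$ on $(-a,a)$.

Taylor's formula at $a$ writes $\mathcal E=\mathcal E_a+P$, with $P$ real and of the kind required for corner domains. We keep this $P$ fixed. Then $h_+$ solves
$$h=h^{-1}+2F+P+\mathcal E_a(h-\mathrm{id},\ \mathrm{id}-h^{-1}). \tag{4.6}$$

Define $\mu>1$ by $\mu-\mu^{-1}=2F'(a)+P'(a)$, and choose $0<\beta<\mu-1$. Consider holomorphic functions $h$ on $|t-a|<r$ with $h(a)=a$ and $|h'-\mu|\le\beta$. Each has an inverse on this disc, and
$$|(h^{-1})'-\mu^{-1}|\le\frac{\beta}{\mu(\mu-\beta)}<\beta,\qquad\sup|\delta(h^{-1})|\le\frac{\sup|\delta h|}{\mu-\beta}.$$
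The derivative and the Lipschitz constant of $\mathcal E_a$ are $O(r)$. For small $r$, which may depend on $\tau$, the right side of (4.6) is therefore a contraction of this set. Let $h$ be its fixed point, which is real on the real axis.

For $t\in[a-r,a]$, the point $q=h_-(t)$ lies in $[t,a]$, and
$$|h^{-1}(t)-h_-(t)|\le\frac{|h(q)-h_+(q)|}{\mu-\beta}.$$
So the same contraction estimate gives $h=h_+$ on $[a-r,a]$.

Since $h'(a)=\mu$, we have $w=O(\tau^2)F$ near $a$. Lemma 3 now continues the solution to the corner domain $W$. Each step agrees with the real solution on $W\cap[-a,a]$. For $B$ this holds because $h_+$ is injective. For $A$ it holds because the contraction in Lemma 3 also has a unique fixed point on the real interval.

The same argument for the time-reflected breather gives a continuation to $-W$. The two continuations agree near $0$ on the real axis, and together they cover $|t|\le2K\tau$. Equations (2.6) hold there by the identity theorem, and (4.1) shows that the solution is small. ∎

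## V. Absence of a family of exact breathers

### A. The set of periods

Let $\mathcal Z$ be the set of triples $(\tau,A,B)$ in which $0<|\tau|<\tau_0$ and $(A,B)$ is a small solution. We regard $A$ and $B$ as functions of $t/\tau$. They belong to the Banach space of functions that are holomorphic in the disc of radius $K$ and $\frac12$-Hölder on its closure. By Proposition 4, (4.1) and Montel's theorem, the projection $\mathcal Z\to\{0<|\tau|<\tau_0\}$ is proper.

**Proposition 6.** *Either the image of this projection has no accumulation point in the punctured disc, or there is a family of small solutions that is holomorphic in $\tau$ on the whole punctured disc.*

*Proof.* We first show that $\mathcal Z$ is a finite-dimensional complex analytic space. On the circle $|t|=K|\tau|$, (4.1) gives
$$\frac t{h_+}+\frac t{h_-}-2=-\frac{\tau a^2F}{t^2}+O(\tau^6),$$
and hence
$$\Big|\frac t{h_+}\Big|^2+\Big|\frac t{h_-}\Big|^2-2\ \ge\ \frac{2|F|\,(|F|-|\tau a^2|)}{|t|^2}+O(\tau^6)>0 .$$
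So at each point of the circle, at least one of $h_\pm(t)$ lies strictly inside $U$.

Fix a point of $\mathcal Z$, and cover the circle by arcs on each of which one choice of sign works. On an arc where $h_-$ maps into $U$, we solve $q+A(q)=t$ by the implicit function theorem. For nearby solutions this expresses $B$ on the arc as a holomorphic function of the values of $A$ in a smaller disc. Then $A=2F+\mathcal E-B$ there, and $\mathcal E$ gains one derivative. On the other arcs the roles of $A$ and $B$ are exchanged.

We combine these formulas with a partition of unity and apply the Cauchy integral, which is bounded on Hölder functions. It follows that nearby solutions satisfy
$$(A,B)=\mathcal T(\tau,A,B),$$
where $\mathcal T$ is holomorphic and has compact derivative. By the Lyapunov–Schmidt reduction they lie on a finite-dimensional complex manifold. Within it, $\mathcal Z$ is the common zero set of the holomorphic functions obtained by evaluating (2.6) at points. This is a standard form of finiteness argument; see [15], also for the facts about analytic sets used next.

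The fibres of the projection are compact analytic sets, and holomorphic point evaluations separate their points. So the fibres are finite and $\dim\mathcal Z\le1$. If $\dim\mathcal Z=0$ or $\mathcal Z$ is empty, properness gives the first alternative. Otherwise the normalization of a one-dimensional component is a finite branched covering of the punctured disc.

It remains to show that this covering has one sheet. For two small solutions with the same $\tau$, let $d(r)$ be the supremum of $|\delta A|+|\delta B|$ on $|t|<r|\tau|$. We use $A+B=2F+\mathcal E$ and $A-B=A(t)-A(t-B)$. For fixed $K\le r<r'\le2K$ and small $\tau$, these give
$$d(r)\le\frac{C|\tau|^2}{r'-r}\,d(r').$$
Iterating, $d(K)=O(\tau^N)$ for every $N$.

Fix $t/\tau$, and let $A_i$ be the values of $A$ on the sheets, with mean $\bar A$. Each sum $\sum_i(A_i-\bar A)^m$ is holomorphic in the punctured disc and vanishes to infinite order at $0$. So all these sums vanish, and the $A_i$ coincide. The same holds for $B$. ∎

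By Proposition 5, Theorem 1 follows once we exclude the second alternative. We assume from now on that it holds.

### B. The limit of large times

The continuations given by Proposition 4 are holomorphic in $\tau$. This is true for $t$ near $0$, and it propagates to other $t$ by the theorems of Vitali and Morera. They are bounded by $C|\tau|\omega(t)$, so the singularity at $\tau=0$ is removable.

For large real $t_0$ consider the functions
$$\tfrac12A\big(t_0+u,\ \tau=z/f(t_0)\big),\qquad\tfrac12B\big(t_0+u,\ \tau=z/f(t_0)\big).$$
They form normal families on $\{|\operatorname{Im}u|<r_1,\ |ze^u|<r_1/2\}$. Along a sequence $t_0\to\infty$ they converge to holomorphic functions $Y_+$ and $Y_-$, with $|Y_\pm|\le C|ze^u|$.

We pass to the limit in (2.6) for real $u$, using the representation (2.8).

- By (2.9), $F\to2ze^u$.
- The entire parts $P$ are $O(|\tau|^4e^t)$ and the terms with $j=1$ are $O(|\tau|^2te^t)$. Both tend to zero.
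- For $j\ge2$ the integrals converge by dominated convergence. Indeed, the kernels grow at most like $e^{u-u'}$, while $\omega(t_0+u')/\omega(t_0)\le Ce^{3u'/4}$ for $-t_0\le u'\le0$.

With $\mathcal I$ now meaning $\int_{-\infty}^u$, the limit equations are
$$\sum_{j\ge1}\frac{\mathcal D^{j-1}Y_-^j+(-\mathcal D)^{j-1}Y_+^j}{j!}=2ze^u,\qquad Y_-(u)=Y_+(u-2Y_-(u)). \tag{5.1}$$
For $m\ge2$ we have $\mathcal De^{mu}=(m-\mu_m)e^{mu}$, where $\mu_m=\sqrt{m^2-1}$.

At order $z^m$, the two equations express the sum and the difference of the coefficients of $Y_\pm$ through lower orders. By induction these coefficients are multiples of $e^{mu}$. Therefore $Y_\pm=y_\pm(ze^u)$, where $y_\pm(Z)=Z+\dots$ are *convergent* power series.

Define a convergent series $g(z)=z+\dots$ by $g=y_-(ze^{g})$. The second equation in (5.1) gives $g=y_+(ze^{-g})$. Write $[z^m]$ for the coefficient of $z^m$ and $\partial=z\partial_z$, and put $\gamma_m=m-\mu_m$. The substitution $Z=ze^g$ in Cauchy's formula, followed by an integration by parts, gives for $m\ge2$
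$$[Z^m]\frac{e^{\gamma_my_-}-1}{\gamma_m}=\frac1{\gamma_m}[z^m]\,e^{-\mu_mg}(1+\partial g)=-\frac1{\mu_m}[z^m]\,e^{-\mu_mg}.$$
In the same way,
$$[Z^m]\frac{1-e^{-\gamma_my_+}}{\gamma_m}=\frac1{\mu_m}[z^m]\,e^{\mu_mg}.$$
The first equation in (5.1) thus says that $[z^m]\sinh(\mu_mg)=0$ for all $m\ge2$.

In terms of $r(z)=-ig(iz)$ and $L=\partial^2-1$, this becomes
$$\sum_{j\ge0}\frac{(-L)^j\,r^{2j+1}}{(2j+1)!}=z. \tag{5.2}$$
We have shown that (5.2) has a convergent solution.

### C. Divergence

**Lemma 7.** *Every formal solution $r=\sum_{m\ge1}r_mz^m$ of (5.2) has $r_1=1$ and $r_m\ge(m-2)\,r_{m-2}\ge0$ for $m\ge3$. In particular, it diverges.*

*Proof.* Introduce a second formal variable $y$, and let $\partial$ act at fixed $y$. Put $d=r(z)-y$, $\dot r=\partial r$ and
$$V=\sum_{j\ge0}\frac{(-L)^jd^{2j+2}}{(2j+2)!}.$$
Then $V_{yy}+LV=1$, and (5.2) reads $-V_y(z,0)=z$. Modulo $d^3$ we have $V=d^2/(2(1+\dot r^2))$. Hence $\psi=\partial V$ satisfies
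$$\psi_{yy}=-L\psi,\qquad-\psi_y|_{y=0}=z,\qquad\psi|_{y=r}=0,\qquad-\psi_y|_{y=r}=\frac{\dot r}{1+\dot r^2}.$$
Integration in $y$ gives
$$\psi=zd+\mathcal K\psi,\qquad\mathcal K\psi=\int_y^r\!dy'\!\int_0^{y'}\!L\psi\,dy'',$$
$$\dot r=(1+\dot r^2)\Big(z+\int_0^rL\psi\,dy\Big). \tag{5.3}$$
The operator $\mathcal K$ raises the order by two, so $\psi=\sum_n\mathcal K^n(zd)$.

Call a series *positive* if it is a sum of monomials $z^my^id^j$ with $m\ge1$, whose coefficients are polynomials in $r_1,r_2,\dots$ with nonnegative coefficients. We have
$$(\partial\pm1)\,z^my^id^j=(m\pm1)z^my^id^j+j\,\dot r\,z^my^id^{j-1}.$$
So $L=(\partial-1)(\partial+1)$ preserves positivity.

The two integrations also preserve it. In $\int_0^y dy'$ write $r-y'=d+(y-y')$, and in $\int_y^r dy'$ write $y'=y+(y'-y)$. The binomial theorem then leaves only beta integrals, which are positive. Thus $\psi$ is positive.

Equation (5.3) now gives $r_1=1$ and $r_2=0$. For $m\ge3$ it expresses $mr_m$ as a polynomial in $r_1,\dots,r_{m-2}$ with nonnegative coefficients. So all $r_m$ are nonnegative.

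One of the terms on the right of (5.3) is
$$\int_0^rL(zd)\,dy=zr\,(2\partial r+\partial^2r).$$
Keeping only $r_1$ in the undifferentiated factor, we find
$$mr_m\ge\big(2(m-2)+(m-2)^2\big)r_{m-2}=m(m-2)\,r_{m-2}.$$
Hence $r_m\ge(m-2)!!$ for odd $m$. ∎

Lemma 7 contradicts the conclusion of Sec. V B. The second alternative of Proposition 6 is therefore impossible, and Theorem 1 is proved.

## VI. Solutions on $\mathbb R_+$

In the Skyrme application the spatial variable is the radius. A shell that stays away from the origin solves the equation on the whole line. So does a ball with a Neumann condition at the origin, after even extension. Theorem 1 therefore applies to both, whenever they have properties 1–3 about their centre.

In [3], ball-type solutions are also considered with no condition at the origin. With that convention, Theorem 2 gives an exact ball-type breather of every small period. Its radial derivative at the origin is at most $e^{-c/T^2}$. By Theorem 1, this derivative cannot vanish identically except at isolated periods.

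## VII. Conclusions

The perturbed signum-Gordon model has compact periodic fields of every small period that fail to be solutions only by an exponentially small amount. This is consistent with the absence of visible radiation in [3].

Nevertheless, the continuous family of signum-Gordon breathers does not survive the perturbation as a family of simple breathers. In particular, consider an even field that starts from $\eta\equiv0$, keeps one sign inside a timelike border, and returns to $\eta\equiv0$ at time $T/2$. If its width obeys property 3, odd reflection turns it into a simple breather. So for all but isolated small $T$, no initial velocity profile produces such a motion. This agrees with the non-simultaneous changes of sign seen in [3].

Some questions remain open. We have not excluded breathers at isolated periods, which could accumulate at zero. Our proof does not cover swaying breathers or breathers with curved nodal lines. We have not computed $T_0$ or $c$, and Theorem 2 does not by itself bound the lifetime of an oscillon in the initial value problem.
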